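\documentclass[11pt,leqno,twoside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}

\title[Equivariant $L$-classes by a trace computation]
{Equivariant $L$-classes of Cartesian powers of Witt spaces by a trace computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aligholi extended Zagier's formula for the equivariant $L$-class of a cyclic permutation of $X^n$ from manifolds to compact oriented Witt pseudomanifolds $X$ of even dimension. We give a shorter proof. The class is determined by the equivariant indices of the signature operator twisted by the bundles $E^{\boxtimes n}$, and each of these is the trace of a signed permutation matrix. For even $n$ one must also know that twisting the de Rham operator by a bundle multiplies its index by the rank. We prove this directly from a weighted Poincar\'e lemma. The formula for arbitrary permutations and Aligholi's application to the Hodge index conjecture for symmetric products follow.
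\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that a finite group acts on a closed oriented manifold of even dimension and preserves the orientation. The $G$-signature theorem \cite{AS3} attaches to each group element $g$ a characteristic class of its fixed point set, whose integral is the $g$-signature. Zagier \cite{Z} evaluated this class for a cyclic permutation of the factors of a power $M^n$. It is a rescaled $L$-class of $M$ when $n$ is odd and the Euler class when $n$ is even. This determines the $L$-classes of the symmetric products of $M$; see Semikina--Zagier \cite{SZ} for a recent treatment.

For a Witt pseudomanifold $Y$ with such an action of a group $G$, Banagl \cite{B} defined equivariant $L$-classes topologically, and Banagl--Leichtnam--Piazza \cite{BLP} defined an equivariant $K$-homology class $[D_Y^{sign,G}]$ of the signature operator. Aligholi \cite{A1} showed that Banagl's classes are obtained, by rescaling and pushforward, from the localized Chern characters
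\[
L^{an}_*(Y,g):=Ch([D_Y^{sign,G}],g)\in H_{ev}(Y^g,\C).
\]
Let $\Psi_n$ be multiplication by $n^{-k}$ on $H_{2k}$. For $g=1$ the class above is $L^{an}_*(Y)=Ch([D^{sign}_Y])$, and $\Psi_2L_*^{an}(Y)$ is the Goresky--MacPherson class $L_*(Y)$ by \cite{MW}.

Throughout, $X$ is a compact oriented smoothly stratified Witt pseudomanifold of even dimension. It need not be connected. We put
\[
I\chi_*(X):=\sum_i I\chi(X_i)\,[x_i]\in H_0(X,\C),
\]
where the $X_i$ are the connected components, $x_i\in X_i$, and $I\chi$ is the Euler characteristic of intersection cohomology. Our purpose is to give a simpler proof of the main theorem of \cite{A3}.

\begin{theorem}[{Aligholi \cite[Thm.~1.1]{A3}}]\label{main}
Let $\sigma_n\in S_n$ be an $n$-cycle, and identify its fixed point set in $X^n$ with $X$. Then
\[
L^{an}_*(X^n,\sigma_n)=
\begin{cases}
I\chi_*(X), & n \text{ even},\\[2pt]
\Psi_nL^{an}_*(X), & n \text{ odd}.
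\end{cases}
\]
\end{theorem}

The operator $D=d+\delta$ of $X$ is odd for two gradings: the signature grading $\tau$, which gives $[D_X^{sign}]$, and the parity $\epsilon$ of the degree, which gives the de Rham class $[D_X^{dR}]$. Since $\Psi_n$ is the identity on $H_0$, Theorem \ref{main} follows, as in \cite{A3}, from the next two statements. We prove both.

\begin{theorem}\label{cyclic}
The class $L^{an}_*(X^n,\sigma_n)$ equals $\Psi_nCh([D_X^{dR}])$ for even $n$, and $\Psi_nCh([D_X^{sign}])$ for odd $n$.
\end{theorem}

\begin{theorem}\label{euler}
$Ch([D_X^{dR}])=I\chi_*(X)$.
\end{theorem}

In \cite{A3}, Theorem \ref{cyclic} is obtained by writing the signature class of $X^n$ as an alternating sum of classes induced from power operations. The mixed terms vanish after localization. The other two are transferred to $spin^c$ manifolds by Baum--Douglas theory, and computed there with a $spin^c$ fixed point formula and the Chern roots of the normal bundle of the diagonal.

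We use none of these steps. Instead we pair the unknown class with $E^{\boxtimes n}$, for a vector bundle $E$ on $X$. Let $V$ be the kernel of $D$ twisted by $E$, and let $\Psi^n$ be multiplication by $n^k$ on $H^{2k}$. The whole argument is the chain of equalities
\begin{equation}\label{chain}
\big\langle \Psi^n ch(E),\,L^{an}_*(X^n,\sigma_n)\big\rangle
=\tr\big(\sigma_n\tau^{\otimes n}\,\big|\,V^{\otimes n}\big)
=\tr\big(\epsilon^{n-1}\tau^n\,\big|\,V\big).
\end{equation}
The last number is the twisted signature for odd $n$ and the twisted Euler characteristic for even $n$, and the classes $\Psi^nch(E)$ span the even cohomology.

The ingredients of (\ref{chain}) are classical. For the trivial line bundle, the second equality is the computation behind Hirzebruch's formula for the signatures of symmetric products (see \cite{Z}). The relation between cyclic permutations and Adams operations is due to Atiyah \cite{At}. Nori \cite{N} compared the cyclic trace on the cohomology of an external power with a fixed point formula in order to prove the Hirzebruch--Riemann--Roch theorem. We read the same comparison in the other direction, and let the trace determine the fixed point contribution.

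Theorem \ref{euler} is quoted in \cite{A3} from a separate paper \cite{A2}, which proves an integral statement, also without the Witt condition. That proof extends Rosenberg's argument for manifolds \cite{R}. It uses the Morse functions with bounded Hessian of \'Alvarez L\'opez--Calaza \cite{AC}, and studies the limit of the bounded transforms of the Witten-deformed operators. Only the Chern character is needed here, and this allows a short direct argument. We keep the idea of using Witten's deformation \cite{W}, but need only a function with countably many critical points and the Poincar\'e lemma in one variable. We then compare the twisted and untwisted operators, in the spirit of the relative index theorem of Gromov--Lawson \cite{GL}.

For completeness we also derive the consequences of Theorem \ref{main} found in \cite{A3}. Write $\ell_n(X)$ for the right hand side in Theorem \ref{main}. If $\sigma\in S_n$ has cycles of lengths $n_1,\dots,n_q$, then $(X^n)^\sigma\cong X^q$. Let $\pi^\sigma$ be the projection from this set to $X^{(n)}=X^n/S_n$.

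\begin{corollary}\label{allperm}
We have $L^{an}_*(X^n,\sigma)=\ell_{n_1}(X)\times\dots\times\ell_{n_q}(X)$, and
\[
L_*(X^{(n)})=\frac1{n!}\sum_{\sigma\in S_n}
\Psi_2\,\pi^\sigma_*\big(\ell_{n_1}(X)\times\dots\times\ell_{n_q}(X)\big).
\]
\end{corollary}

For a compact complex algebraic variety $X$ of pure dimension, let $IT_{y*}(X)$ be the unnormalized Hirzebruch class of the intersection Hodge module $IC_X^H[-\dim_\C X]$. The characteristic class Hodge index conjecture, formulated in \cite{BSY} and attributed to Cappell and Shaneson, asserts that $L_*(X)=\Psi_2IT_{1*}(X)$.

\begin{corollary}\label{bsy}
If a pure-dimensional complex projective variety satisfies this conjecture, then so do all of its symmetric products.
\end{corollary}

\section{Background}

Notation:
\begin{enumerate}
\item Homology, cohomology and differential forms have complex coefficients. $\Omega_c$ denotes smooth forms with compact support.
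\item Elements of the representation ring $R(G)$ are identified with their characters.
\item The operations $\Psi^n$ and $\Psi_n$ satisfy $\langle\Psi^n\alpha,\Psi_n\beta\rangle=\langle\alpha,\beta\rangle$ on classes of even degree.
\item An operator on a Hilbert space $\cH$ acts componentwise on $\cH^N$. Projections are self-adjoint.
\end{enumerate}

\subsection{The index pairing}

We recall standard facts from \cite{K,BJ,HR}. Let $G$ be a finite group and $Y$ a finite $G$-CW complex. There is an $R(G)$-bilinear pairing
\[
\langle-,-\rangle:K_G^0(Y)\times K_0^{G,an}(Y)\longrightarrow R(G),
\]
compatible with restriction to subgroups, and such that $\langle F,i_*y\rangle=\langle i^*F,y\rangle$ for equivariant maps $i$.

It is computed as follows. Let $x$ be the class of an equivariant unbounded cycle with Hilbert space $\cH$, grading $\Gamma$ and operator $\bD$. Let $F$ be the image of an invariant projection $P\in C(Y)\otimes\End(W)$, where $W$ is a finite-dimensional unitary representation. Assume that $P$ preserves $\Dom(\bD)\otimes W$ and that $[\bD,P]$ is bounded. Then $\bD_F:=P\bD P$ is self-adjoint with compact resolvent on $P(\cH\otimes W)$, and
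\begin{equation}\label{pairing}
\langle F,x\rangle(g)=\tr(g\Gamma\mid\ker\bD_F).
\end{equation}
The \emph{index} $\tr(\Gamma\mid\ker Q)$ of an odd self-adjoint operator $Q$ with compact resolvent is unchanged by bounded odd self-adjoint perturbations.

The classes $ch(E)$ of vector bundles span $H^{ev}(Y)$. The homological Chern character $Ch:K_0^{an}(Y)\to H_{ev}(Y)$ is the transpose of $ch$:
\begin{equation}\label{duality}
\langle ch(E),Ch(x)\rangle=\langle E,x\rangle .
\end{equation}
It respects external products. If $Ch$ is defined through geometric cycles, then (\ref{duality}) is the ordinary index theorem \cite{BD}.

\subsection{The localized Chern character}

Let $g\in G$, restrict everything to the cyclic group $\langle g\rangle$, and let $i:Y^g\to Y$ be the inclusion. The localization theorem \cite[Prop.~6.6]{BLP} says that
\[
i_*:K_0^{an}(Y^g)\otimes R(\langle g\rangle)
=K_0^{\langle g\rangle,an}(Y^g)\longrightarrow K_0^{\langle g\rangle,an}(Y)
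\]
becomes an isomorphism when all $a\in R(\langle g\rangle)$ with $a(g)\ne0$ are inverted. So every class $x$ satisfies a relation
\begin{equation}\label{relation}
a\,x=i_*\Big(\sum_\chi y_\chi\otimes\chi\Big),\qquad a(g)\neq0,\quad y_\chi\in K_0^{an}(Y^g),
\end{equation}
where $\chi$ runs over the irreducible characters. By definition \cite{A1,A3},
\[
Ch(x,g)=a(g)^{-1}\sum_\chi\chi(g)\,Ch(y_\chi)\in H_{ev}(Y^g).
\]
For an equivariant bundle $F$, write $i^*F=\bigoplus_\psi F_\psi\otimes\psi$ and put $ch_g(i^*F)=\sum_\psi\psi(g)\,ch(F_\psi)$. The following identity is the formal part of the Lefschetz theorem of Atiyah--Segal \cite{AS2}.

\begin{lemma}\label{lefschetz}
$\langle ch_g(i^*F),Ch(x,g)\rangle=\langle F,x\rangle(g)$.
\end{lemma}

\begin{proof}
Pairing (\ref{relation}) with $F$ gives
$a(g)\langle F,x\rangle(g)=\sum_{\psi,\chi}\psi(g)\chi(g)\langle F_\psi,y_\chi\rangle$.
Apply (\ref{duality}) and divide by $a(g)$.
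\end{proof}

\subsection{Smoothly stratified spaces}

We use only the following local description; see \cite{ALMP,ABP}. A point of a $k$-dimensional stratum of $X$ is the centre of a chart $B\times C(L)$. Here $B\subset\R^k$ is a ball with coordinates $y$, and $C(L)$ is the cone, with radial coordinate $r\in[0,r_0)$, over a compact smoothly stratified space $L$ of smaller depth. At a regular point the cone factor is absent. The strata of the chart are $B\times\{r=0\}$ and the sets $B\times(0,r_0)\times S$, with $S$ a stratum of $L$.

The resolution $\widetilde X\to X$ is a compact manifold with corners, equal to $B\times[0,r_0)\times\widetilde L$ over such a chart. On the regular part of a small enough chart, a wedge metric $\bg$ is quasi-isometric to the model metric
\begin{equation}\label{model}
dy_1^2+\dots+dy_k^2+dr^2+r^2\bg_L,
\end{equation}
where $\bg_L$ is a wedge metric on $L$.

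Let $\cA=\cA(X)$ be the algebra of continuous functions on $X$ that lift smoothly to $\widetilde X$ and have bounded differential on $X_{reg}$. It contains the smooth bump functions $\phi(y,r)$ of the charts. Hence it is dense in $C(X)$ and contains a partition of unity subordinate to any open cover. It is also stable under holomorphic functional calculus, so every vector bundle on $X$ is isomorphic to the image of a projection $p\in M_N(\cA)$.

The space $X$ has a finite triangulation \cite{G}. The barycentric subdivision of the product cell structure is then an $S_n$-equivariant triangulation of $X^n$.

\subsection{The signature and de Rham classes}

Let $\dim X=2m$, and let $\cH$ be the Hilbert space of $L^2$ forms on $X_{reg}$. Put $c(e)=e\wedge{}-\iota_e$. The two gradings are
\[
\epsilon=(-1)^{\deg},\qquad \tau=i^m c(e_1)\cdots c(e_{2m}),
\]
where $e_1,\dots,e_{2m}$ is an oriented orthonormal frame. On $k$-forms $\tau=i^{k(k-1)+m}\ast$. The involutions $\epsilon$ and $\tau$ commute with each other and anticommute with $d+\delta$.

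\begin{theorem}[{\cite{Ch}, \cite[Thm.~1.1 and Prop.~5.4]{ALMP}}]\label{cheeger}
There is a wedge metric on $X$ for which $d+\delta$ is essentially self-adjoint on $\Omega_c(X_{reg})$. Its closure $D$ has compact resolvent, and $\ker D\cong IH^*(X)$ as graded vector spaces.
\end{theorem}

We fix such a metric. Each $\phi\in\cA$ preserves $\Omega_c(X_{reg})$, and $[D,\phi]=c(d\phi)$ is bounded. Hence $\phi$ acts continuously on $\Dom(D)$ with the graph norm. The cycles $(\cH,\tau,D)$ and $(\cH,\epsilon,D)$ represent $[D_X^{sign}]$ and $[D_X^{dR}]$.

The equivariant signature class can be computed with any invariant wedge metric \cite[Thm.~4.1]{BLP}. As in \cite{A3}, we give $X^n$ the product metric, which is a wedge metric by \cite[Thm.~6.8]{KR}. Thus $[D^{sign,S_n}_{X^n}]$ is represented by a self-adjoint extension of $d+\delta$ on $X_{reg}^n$, with its signature grading and with $\sigma$ acting on forms by $(\sigma^{-1})^*$. We will see that there is only one such extension.

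\section{The signature operator of $X^n$ twisted by external powers}\label{sec:trace}

After renumbering the factors, we may assume that $\sigma_n=(1\,2\,\cdots\,n)$. Let $E$ be the image of a projection $p\in M_N(\cA)$, and put
\[
\cH_E=p\cH^N,\qquad D_E=pDp,\qquad V=\ker D_E .
\]
The bundle $F=E^{\boxtimes n}$ on $X^n$ is the image of
\[
P(x_1,\dots,x_n)=p(x_1)\otimes\dots\otimes p(x_n)\in\End\big((\C^N)^{\otimes n}\big).
\]
It is equivariant when $S_n$ permutes the tensor factors without signs.

\begin{lemma}[Atiyah \cite{At}]\label{adams}
On the diagonal, $ch_{\sigma_n}(i^*F)=\Psi^nch(E)$.
\end{lemma}

\begin{proof}
By the splitting principle we may assume that $E$ is a sum of line bundles $\xi_j$. Then $\sigma_n$ permutes the summands $\xi_{j_1}\otimes\dots\otimes\xi_{j_n}$ of $i^*F=E^{\otimes n}$. The summands in one orbit add up to a line bundle tensored with the permutation representation of the orbit. The trace of $\sigma_n$ on that representation is zero unless the orbit is a single point, that is, unless $j_1=\dots=j_n$. What remains is $\sum_j ch(\xi_j^{\otimes n})=\sum_je^{nc_1(\xi_j)}=\Psi^nch(E)$.
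\end{proof}

\begin{lemma}\label{trace}
$\big\langle F,[D^{sign,S_n}_{X^n}]\big\rangle(\sigma_n)=\tr(\epsilon^{n-1}\tau^n\mid V)$.
\end{lemma}

\begin{proof}
The exterior product identifies $\cH^{\otimes n}$ with the $L^2$ forms on $X_{reg}^n$. Clifford multiplication by a vector $e$ tangent to the $j$-th factor becomes $\epsilon^{\otimes(j-1)}\otimes c(e)\otimes1^{\otimes(n-j)}$. Each factor contributes an even number of vectors to a frame, so the signature grading of $X^n$ is $\tau^{\otimes n}$. Since $d+\delta=\sum_l c(e_l)\nabla_{e_l}$, we also get
\begin{equation}\label{product}
d+\delta=\sum_{j=1}^n\epsilon^{\otimes(j-1)}\otimes D\otimes1^{\otimes(n-j)}
\end{equation}
on products of compactly supported forms. Let $\bD$ be the closure of $d+\delta$ on $\Omega_c(X_{reg}^n)$. As $\Omega_c(X_{reg})$ is a core for $D$, the algebraic tensor power of $\Dom(D)$ lies in $\Dom(\bD)$, and (\ref{product}) holds there.

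The entries of $P$ are smooth and bounded on $X^n_{reg}$, with bounded differentials. So $P$ preserves the domain of $\bD$, and $[\bD,P]$ is bounded. The symmetric operator $\bD_F=P\bD P$ acts in $\cH_E^{\otimes n}$. On the algebraic tensor power of $\Dom(D_E)$ it is given by (\ref{product}) with $D_E$ in place of $D$.

Decompose $\cH_E$ into the finite-dimensional eigenspaces $V_\lambda$, $\lambda\ge0$, of $D_E^2$. These are preserved by $\epsilon$ and $D_E$. Thus $\cH_E^{\otimes n}$ is the Hilbert sum of the finite-dimensional $\bD_F$-invariant subspaces $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}$. For the trivial line bundle, this shows that $\bD\pm i$ have dense range. Hence $\bD$ is self-adjoint, and it is the operator representing $[D^{sign,S_n}_{X^n}]$.

The $n$ summands of $\bD_F$ anticommute, so $\bD_F^2=\lambda_1+\dots+\lambda_n$ on $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}$. Therefore
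\[
\ker\bD_F=V^{\otimes n}.
\]
By (\ref{pairing}), it remains to find the trace of $\sigma_n\tau^{\otimes n}$ on this space.

Choose a basis $v_j$ of $V$ with $\epsilon v_j=\epsilon_jv_j$ and $\tau v_j=\tau_jv_j$, where $\epsilon_j,\tau_j\in\{\pm1\}$. Then
\[
\sigma_n(v_{j_1}\otimes\dots\otimes v_{j_n})=\pm\,v_{j_n}\otimes v_{j_1}\otimes\dots\otimes v_{j_{n-1}},
\]
where the sign comes from moving the form $v_{j_n}$ past the other $n-1$ forms. So the only nonzero diagonal entries of $\sigma_n\tau^{\otimes n}$ occur at the vectors $v_j^{\otimes n}$. On such a vector $\sigma_n$ acts by $\epsilon_j^{n-1}$ and $\tau^{\otimes n}$ by $\tau_j^n$. The trace is $\sum_j\epsilon_j^{n-1}\tau_j^n$.
\end{proof}

\subsection{Proof of Theorem \ref{cyclic}}

\begin{proof}
Let $x=[D_X^{dR}]$ if $n$ is even, and $x=[D_X^{sign}]$ if $n$ is odd. In both cases the grading that defines $x$ is $\epsilon^{n-1}\tau^n$. By Lemmas \ref{lefschetz}, \ref{adams} and \ref{trace}, followed by (\ref{pairing}) and (\ref{duality}),
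\begin{align*}
\big\langle\Psi^nch(E),L^{an}_*(X^n,\sigma_n)\big\rangle
&=\tr(\epsilon^{n-1}\tau^n\mid V)\\
&=\langle ch(E),Ch(x)\rangle
=\big\langle\Psi^nch(E),\Psi_nCh(x)\big\rangle .
\end{align*}
The classes $\Psi^nch(E)$ span $H^{ev}(X)$, because $\Psi^n$ is invertible. Hence $L^{an}_*(X^n,\sigma_n)=\Psi_nCh(x)$.
\end{proof}

\section{The twisted de Rham operator}

Let $f\in\cA$ be real. Call a point of $X$ \emph{critical} if it is a critical point of the restriction of $f$ to the stratum containing it. Points of zero-dimensional strata count as critical.

\begin{lemma}\label{morse}
Some real $f\in\cA$ has only countably many critical points.
\end{lemma}

\begin{proof}
We first construct, by induction on the depth, a map $\Phi:X\to\R^M$ with components in $\cA$ whose restriction to every stratum is an immersion. Consider a chart $B\times C(L)$ with a bump function $\phi(y,r)$ equal to $1$ near the centre, and let $\Phi_L$ be such a map for $L$. Take the map $\phi\cdot(y,\,r,\,r\Phi_L)$, or just $\phi\cdot y$ at a regular point. Its components lie in $\cA$, because $|d(ru)|^2=|u|^2+|du|_{\bg_L}^2$ in the metric (\ref{model}) for $u\in\cA(L)$. Near the centre it immerses every stratum. By compactness, finitely many of these maps together give $\Phi$.

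By Sard's theorem, for almost every $\lambda\in\R^M$ the function $f=\lambda\cdot\Phi$ is a Morse function on each stratum (apply \cite[Ch.~1, \S7]{GP} to countably many open subsets of strata on which $\Phi$ is an embedding). Its critical points are then isolated within each stratum, so there are countably many.
\end{proof}

Fix such an $f$, and let $Z$ be its critical set. For $t\ge0$ let $d_t=e^{-tf}de^{tf}$, let $\delta_t$ be its formal adjoint, and put
\[
D_t=d_t+\delta_t=D+t\,(df\wedge{}+\iota_{\nabla f}),\qquad \Dom(D_t)=\Dom(D).
\]
The added term is bounded, self-adjoint and odd for $\epsilon$. It commutes with functions, so
\begin{equation}\label{commutator}
[D_t,\phi]=[D,\phi]\qquad(\phi\in\cA).
\end{equation}

\begin{lemma}\label{poincare}
Every $x\in X\setminus Z$ has an open neighborhood $U$ and a constant $C$ such that
\[
t\,\|\phi u\|\le C\,\|D_t(\phi u)\|
\]
for all $t>0$, all $u\in\Dom(D)$, and all $\phi\in\cA$ supported in $U$.
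\end{lemma}

\begin{proof}
Since $x$ is not critical, there is a chart centred at $x$ with $\partial f/\partial y_1(x)>0$. The $y_1$-derivative of the lift of $f$ is continuous. It takes this positive value on the whole fibre of $\widetilde X$ over $x$, which is compact. So there are $b,\kappa>0$ such that $\partial f/\partial y_1\ge\kappa$ on the regular part of
\[
U=\{\,|y_1|,\dots,|y_k|,r<b\,\}.
\]
Write $U_{reg}=(-b,b)\times U'$, with points $(y_1,z)$. The model metric (\ref{model}) is a product metric for this splitting.

For $\omega\in\Omega_c(U_{reg})$ put
\[
(h\omega)(y_1,z)=\int_{-b}^{y_1}(\iota_{\partial/\partial y_1}\omega)(\eta,z)\,d\eta,
\qquad h_t=e^{-tf}he^{tf}.
\]
As $\omega$ vanishes near $y_1=-b$, the homotopy formula of the Poincar\'e lemma reads $\omega=dh\omega+hd\omega$. Conjugating by $e^{tf}$ gives $\omega=d_th_t\omega+h_td_t\omega$.

For $\eta\le y_1$ we have $f(y_1,z)-f(\eta,z)\ge\kappa(y_1-\eta)$. Hence, in the model metric,
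\[
|h_t\omega|(y_1,z)\le\int_{-b}^{y_1}e^{-\kappa t(y_1-\eta)}\,|\omega|(\eta,z)\,d\eta .
\]
By Young's inequality in the variable $y_1$, the $L^2$ operator norm of $h_t$ is at most $1/(\kappa t)$ for the model metric. For the quasi-isometric metric $\bg$ it is therefore at most $C_0/t$, with $C_0$ independent of $t$.

Since $\omega$ has compact support, we may integrate by parts on $U_{reg}$:
\[
\|\omega\|^2=\langle h_t\omega,\delta_t\omega\rangle+\langle h_td_t\omega,\omega\rangle
\le\frac{C_0}{t}\,\|\omega\|\,\big(\|\delta_t\omega\|+\|d_t\omega\|\big).
\]
Also $\|D_t\omega\|^2=\|d_t\omega\|^2+\|\delta_t\omega\|^2$, because $d_t^2=0$. Thus $t\|\omega\|\le2C_0\|D_t\omega\|$. Apply this to $\omega=\phi u$ with $u\in\Omega_c(X_{reg})$, and pass to the limit in the graph norm.
\end{proof}

\subsection{Proof of Theorem \ref{euler}}

\begin{proof}
The operator $D$ splits over the connected components, so we may assume that $X$ is connected. Let $E$ be the image of a projection $p\in M_N(\cA)$ of rank $k\geq 1$, and keep the notation $\cH_E$, $D_E$ of Section \ref{sec:trace}. By (\ref{pairing}) and (\ref{duality}) it suffices to show that
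\begin{equation}\label{goal}
\tr(\epsilon\mid\ker D_E)-k\,I\chi(X)=0 .
\end{equation}

We first trivialize $E$ along $Z$. For each $z\in Z$, the complex $N\times k$ matrices $A$ for which $p(z)A:\C^k\to E_z$ is not invertible form a set of measure zero. As $Z$ is countable, some $A$ avoids all these sets. The bundle map $v=pA:X\times\C^k\to E$ is then invertible outside a closed set $\Sigma$ disjoint from $Z$.

On $\cH_E\oplus\cH^k$, graded by $\epsilon\oplus(-\epsilon)$, consider the odd self-adjoint operators
\[
Q_t=\begin{pmatrix}pD_tp&0\\0&-D_t\end{pmatrix},\qquad
w=\begin{pmatrix}0&v\\v^*&0\end{pmatrix}.
\]
By Theorem \ref{cheeger}, the index of $Q_0$ is the left hand side of (\ref{goal}). The bounded perturbation $Q_t+sw$ of $Q_0$ has the same index. We show that its kernel is zero for suitable $s,t\ge1$.

Suppose that $(Q_t+sw)u=0$ and $\|u\|=1$. Below, $C$ denotes various constants independent of $s$, $t$ and $u$. The operator $w$ preserves the domain of $Q_t$. Since $pv=v$, (\ref{commutator}) gives
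\[
Q_tw+wQ_t=\begin{pmatrix}0&p[D,v]\\-[D,v^*]p&0\end{pmatrix},
\]
which is bounded and independent of $t$. Hence
\begin{equation}\label{est1}
2s\|wu\|^2=-\big\langle(Q_tw+wQ_t)u,u\big\rangle\le C .
\end{equation}
Regard $u=(u_1,u_2)$ as an element of $\cH^{N+k}$. From $u_1=pu_1$ we get $D_tu_1=pD_tu_1+[D,p]u_1$, so
\begin{equation}\label{est2}
\|D_tu\|\le\|Q_tu\|+C=s\|wu\|+C\le Cs .
\end{equation}

Now fix a partition of unity $\phi_0+\dots+\phi_q=1$ in $\cA$ such that $\phi_0$ is supported in $X\setminus\Sigma$ and every other $\phi_j$ is supported in a neighborhood given by Lemma \ref{poincare}. This is possible because $\Sigma$ is compact and misses $Z$. The bundle map $w$ is invertible over the compact support of $\phi_0$, so (\ref{est1}) gives
\[
\|\phi_0u\|\le C\|wu\|\le Cs^{-1/2}.
\]
For $j\ge1$, Lemma \ref{poincare}, (\ref{commutator}) and (\ref{est2}) give
\[
\|\phi_ju\|\le\frac Ct\,\|D_t(\phi_ju)\|\le\frac{Cs}{t}.
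\]
Adding these, we obtain $1=\|u\|\le C(s^{-1/2}+s/t)$. This is false for $t=s^2$ and $s$ large. For these values $Q_t+sw$ has zero kernel, which proves (\ref{goal}).
\end{proof}

Theorems \ref{cyclic} and \ref{euler} together prove Theorem \ref{main}.

\section{Symmetric products and the Hodge index conjecture}

The deductions in this section follow those of \cite{A3}, and use the same results on quotients and on Hirzebruch classes. The unitary $J$ below is taken from \cite[Remark~4.5]{A3}.

\subsection{Proof of Corollary \ref{allperm}}

\begin{proof}
Suppose that $X^n=Y_1\times Y_2$, where $Y_1,Y_2$ are powers of $X$, and that $\sigma=(g_1,g_2)$ preserves this splitting. As in the proof of Lemma \ref{trace}, the signature cycle of $Y_1\times Y_2$ is $\cH_1\otimes\cH_2$, with grading $\tau_1\otimes\tau_2$ and the closure of
\[
D_1\otimes1+\epsilon_1\otimes D_2 ,
\]
where the subscripts refer to $Y_1$ and $Y_2$. The external Kasparov product of the two signature cycles is the same, with $\tau_1$ in place of $\epsilon_1$ \cite{BJ}. Consider the unitary involution
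\[
J=\tfrac12(1+\epsilon_1\tau_1)\otimes1+\tfrac12(1-\epsilon_1\tau_1)\otimes\tau_2 .
\]
It commutes with functions, with $\sigma$, with the grading and with $D_1\otimes1$, and $J(\epsilon_1\otimes D_2)J=\tau_1\otimes D_2$. So the two cycles define the same $\langle\sigma\rangle$-equivariant class.

Choose a relation (\ref{relation}) for the signature class of each $Y_j$, and pull it back along $\langle\sigma\rangle\to\langle g_j\rangle$. The external product of the two relations is a relation (\ref{relation}) for the signature class of $Y_1\times Y_2$. Since $Ch$ respects external products,
\[
L^{an}_*(Y_1\times Y_2,\sigma)=L^{an}_*(Y_1,g_1)\times L^{an}_*(Y_2,g_2).
\]
Induction on the number of cycles and Theorem \ref{main} give the first assertion.

For the second we use the averaging formula \cite[Thm.~10.1]{B}, in the form \cite[Cor.~4.6]{A1}. If a finite group $G$ acts simplicially on a compact oriented even-dimensional Witt pseudomanifold $Y$ and preserves the orientation, then
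\[
L_*(Y/G)=\frac1{|G|}\sum_{g\in G}\Psi_2\,\pi^g_*L^{an}_*(Y,g),
\]
where $\pi^g:Y^g\to Y/G$ is the projection. Take $Y=X^n$ and $G=S_n$.
\end{proof}

\subsection{Proof of Corollary \ref{bsy}}

\begin{proof}
Let $X$ be a pure-dimensional complex projective variety. With a complex Whitney stratification it satisfies our standing assumptions. Put $\theta_r=\Psi_rIT_{(-1)^{r+1}*}(X)$. By \cite[Lemmas 3.1--3.3]{CMSSY},
\[
IT_{1*}(X^{(n)})=\frac1{n!}\sum_{\sigma\in S_n}\pi^\sigma_*\big(\theta_{n_1}\times\dots\times\theta_{n_q}\big).
\]
For the unnormalized classes one has $IT_{-1*}(X)=I\chi_*(X)$, by \cite[Prop.~5.21]{S} and \cite{CMSSY} applied to each connected component. So $\theta_r=\ell_r(X)$ for even $r$. The conjecture for $X$ says that $IT_{1*}(X)=L^{an}_*(X)$, which gives $\theta_r=\ell_r(X)$ for odd $r$. Comparing with Corollary \ref{allperm}, we obtain $L_*(X^{(n)})=\Psi_2IT_{1*}(X^{(n)})$.
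\end{proof}

\begin{thebibliography}{CMSSY}

\bibitem[ABP]{ABP} P. Albin, M. Banagl, P. Piazza, \emph{Smooth atlas stratified spaces, K-homology orientations and Gysin maps. Part 1}, arXiv:2505.14952.

\bibitem[ALMP]{ALMP} P. Albin, E. Leichtnam, R. Mazzeo, P. Piazza, \emph{The signature package on Witt spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{45} (2012), 241--310.

\bibitem[A1]{A1} M. Aligholi, \emph{On the conjectural Hodge index theorem for finite quotient spaces of singular varieties}, arXiv:2610.09171.

\bibitem[A2]{A2} M. Aligholi, \emph{Triviality of $K$-homology classes of Euler characteristic operators of stratified pseudomanifolds}, arXiv:2610.27476.

\bibitem[A3]{A3} M. Aligholi, \emph{$S_n$-equivariant $L$-classes of Cartesian powers of Witt spaces and the Hodge index conjecture for symmetric products}, arXiv:2611.02577.

\bibitem[AC]{AC} J. A. \'Alvarez L\'opez, M. Calaza, \emph{Witten's perturbation on strata}, arXiv:1205.0348.

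\bibitem[At]{At} M. F. Atiyah, \emph{Power operations in $K$-theory}, Quart. J. Math. Oxford (2) \textbf{17} (1966), 165--193.

\bibitem[AS2]{AS2} M. F. Atiyah, G. B. Segal, \emph{The index of elliptic operators II}, Ann. of Math. \textbf{87} (1968), 531--545.

\bibitem[AS3]{AS3} M. F. Atiyah, I. M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. \textbf{87} (1968), 546--604.

\bibitem[BJ]{BJ} S. Baaj, P. Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris S\'er. I \textbf{296} (1983), 875--878.

\bibitem[B]{B} M. Banagl, \emph{Equivariant $L$-classes of Atiyah--Singer--Zagier type for singular spaces}, Bull. Sci. Math. (2026), 103885; arXiv:2604.14913.

\bibitem[BLP]{BLP} M. Banagl, E. Leichtnam, P. Piazza, \emph{The $G$-signature theorem on Witt spaces}, arXiv:2511.21586.

\bibitem[BD]{BD} P. Baum, R. G. Douglas, \emph{$K$ homology and index theory}, Proc. Sympos. Pure Math. \textbf{38}, Part 1 (1982), 117--173.

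\bibitem[BSY]{BSY} J.-P. Brasselet, J. Sch\"urmann, S. Yokura, \emph{Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. \textbf{2} (2010), 1--55.

\bibitem[CMSSY]{CMSSY} S. E. Cappell, L. Maxim, J. Sch\"urmann, J. L. Shaneson, S. Yokura, \emph{Characteristic classes of symmetric products of complex quasi-projective varieties}, J. Reine Angew. Math. \textbf{728} (2017), 35--63.

\bibitem[Ch]{Ch} J. Cheeger, \emph{On the Hodge theory of Riemannian pseudomanifolds}, Proc. Sympos. Pure Math. \textbf{36} (1980), 91--146.

\bibitem[G]{G} M. Goresky, \emph{Triangulation of stratified objects}, Proc. Amer. Math. Soc. \textbf{72} (1978), 193--200.

\bibitem[GL]{GL} M. Gromov, H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.

\bibitem[GP]{GP} V. Guillemin, A. Pollack, \emph{Differential Topology}, Prentice-Hall, 1974.

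\bibitem[HR]{HR} N. Higson, J. Roe, \emph{Analytic $K$-Homology}, Oxford University Press, 2000.

\bibitem[K]{K} G. G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem[KR]{KR} C. Kottke, F. Rochon, \emph{Products of manifolds with fibered corners}, arXiv:2206.07262.

\bibitem[MW]{MW} H. Moscovici, F. Wu, \emph{Straight Chern character for Witt spaces}, Fields Inst. Commun. \textbf{17} (1997), 103--113.

\bibitem[N]{N} M. V. Nori, \emph{The Hirzebruch--Riemann--Roch theorem}, Michigan Math. J. \textbf{48} (2000), 473--482.

\bibitem[R]{R} J. Rosenberg, \emph{The $K$-homology class of the Euler characteristic operator is trivial}, Proc. Amer. Math. Soc. \textbf{127} (1999), 3467--3474.

\bibitem[S]{S} J. Sch\"urmann, \emph{Characteristic classes of mixed Hodge modules}, in: Topology of Stratified Spaces, MSRI Publ. \textbf{58} (2011), 419--470.

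\bibitem[SZ]{SZ} J. Semikina, D. Zagier, \emph{$L$-classes of symmetric products: a homological formula}, arXiv:2609.32793.

\bibitem[W]{W} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982), 661--692.

\bibitem[Z]{Z} D. Zagier, \emph{Equivariant Pontrjagin Classes and Applications to Orbit Spaces}, Lecture Notes in Math. \textbf{290}, Springer, 1972.

\end{thebibliography}

\end{document}
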